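\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\hat{l}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The size of the Lyapounov gap in semidirected random polymers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walks, random potential, Lyapounov norms, strong disorder, fractional moments}
\maketitle

\begin{abstract}
We study the gap between the quenched and annealed point-to-hyperplane Lyapounov norms of a killed random walk in an i.i.d.\ potential. Zygouras showed that it is positive in dimensions two and three. We determine its size at small disorder, in every direction and with no moment assumption. In dimension three we find it up to a multiplicative constant, and in dimension two we find its exact asymptotics.
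\end{abstract}

\section{Introduction}
Let $(X_n)_{n\ge0}$ be a simple random walk on $\Z^d$ started at the origin, with expectation $E$. Let $(\omega(x))_{x\in\Z^d}$ be i.i.d.\ variables with values in $[0,\infty)$, not almost surely constant, with law $\mathbb P$ and expectation $\E$. Given $\lambda,\beta>0$ and a unit vector $\hl\in\mathbb R^d$, the partition function of the {\it semidirected polymer} is
\[
Z_{L,\omega}:=E\Big[e^{-\sum_{n=0}^{T_L-1}(\lambda+\beta\omega(X_n))}\Big],\qquad T_L:=\inf\{n\colon X_n\cdot\hl\ge L\}.
\]
The quenched and annealed Lyapounov norms are
\[
\alpha^*_\lambda(\hl):=-\lim_{L\to\infty}\frac1L\log Z_{L,\omega},\qquad
\beta^*_\lambda(\hl):=-\lim_{L\to\infty}\frac1L\log \E Z_{L,\omega}.
\]
The first limit exists $\mathbb P$-a.s.\ and is non-random, without any moment assumption \cite[Theorem 1.7]{M}; see also \cite{Ze}. Summing over $1\le n\le T_L$, as in \cite{Zy2}, gives the same limits. We always have $\alpha^*_\lambda\ge\beta^*_\lambda$, and {\it strong disorder} refers to strict inequality.

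In $d\ge4$ the norms coincide for small $\beta$ \cite{F,Zy1,IV1}. Zygouras \cite[Theorem 1.A]{Zy2} proved that in $d=2,3$ they differ for all $\lambda,\beta>0$, when $\hl=\hat e_1$ and $\E\omega^2<\infty$. He also observed that his argument bounds the gap from below, for small $\beta$, by quantities of order $\beta^4$ in $d=2$ and $\exp(-\beta^{-4})$ in $d=3$. Ioffe and Velenik \cite{IV2} gave a short proof of strong disorder in $d=2$ which needs no moments. We know of no matching upper and lower bounds on the gap in the literature.

For directed polymers such bounds are available. After the work of Lacoin \cite{L}, the exact asymptotics in dimension $1+1$ was found by Nakashima \cite{N}. In dimension $1+2$ the constant in the exponent is due to Berger and Lacoin \cite{BL}. Bounds that match up to a constant factor were recently obtained by Berger, Caravenna and Turchi \cite{BCT} and by Berger and Nakajima \cite{BN}. In this paper we reach the same precision for semidirected polymers.

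The statement involves a few explicit quantities. We measure the size of the disorder by $\phi$ and set
\[
\phi:=-\log\E e^{-\beta\omega},\qquad m:=\lambda+\phi,\qquad \xi:=e^{\phi-\beta\omega}.
\]
Let $\kappa>0$ solve $\sum_i\cosh(\kappa\hl^{(i)})=de^m$. Let $P^\kappa$ be the walk that jumps by $\pm\hat e_i$ with probability $e^{\pm\kappa\hl^{(i)}}/(2de^m)$, and let $r$ be its probability of returning to the origin. Note that $r\le e^{-2m}$, and that $r$ does not depend on $\hl$. Put
\[
p_i:=\frac{\cosh(\kappa\hl^{(i)})}{de^m},\qquad v_i:=\frac{\sinh(\kappa\hl^{(i)})}{de^m},\qquad \Theta:=\sum_i v_i^2\prod_{j\ne i}p_j,
\]
so that $v$ is the velocity of $P^\kappa$. Finally, define the effective variance of one site,
\[
\sigma^2:=\Var\Big(\frac{(1-r)^2\,\xi}{1-r\xi}\Big).
\]
It takes into account the repeated visits of the walk to that site.

\begin{theorem}\label{main}
Let $\lambda>0$.

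A. Let $d=3$. There are $\phi_0>0$ and $C<\infty$, depending only on $\lambda$, such that for every $\hl$, every $\beta$ and every law of $\omega$ with $\phi\le\phi_0$,
\[
C^{-1}\exp\Big(-\frac{4\pi\sqrt\Theta}{\sigma^2}\Big)\le\alpha^*_\lambda(\hl)-\beta^*_\lambda(\hl)\le C\exp\Big(-\frac{4\pi\sqrt\Theta}{\sigma^2}\Big).
\]

B. Let $d=2$. As $\phi\to0$, uniformly in $\hl$, $\beta$ and the law of $\omega$,
\[
\alpha^*_\lambda(\hl)-\beta^*_\lambda(\hl)=(1+o(1))\,\frac{\sigma^4}{24\,\Theta\,(v\cdot\hl)}.
\]
\end{theorem}

For any fixed law, $\phi\to0$ as $\beta\to0$. The theorem also covers sparse potentials at a fixed temperature. In the setting of \cite{Zy2} it gives the following.

\begin{corollary}\label{cor}
Let $\hl=\hat e_1$, $\E\omega^2<\infty$ and $\cosh\kappa_0=de^\lambda-d+1$. As $\beta\to0$,
\begin{align*}
\beta^2\log(\alpha^*_\lambda-\beta^*_\lambda)&\longrightarrow-A_2:=-\frac{4\pi\sinh\kappa_0}{9e^{2\lambda}\Var\omega},&& d=3,\\
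\beta^{-4}(\alpha^*_\lambda-\beta^*_\lambda)&\longrightarrow\frac{2e^{4\lambda}(\Var\omega)^2}{3\sinh^3\kappa_0},&& d=2.
\end{align*}
If $d=3$ and $\E\omega^4<\infty$, then $\alpha^*_\lambda-\beta^*_\lambda\asymp\exp(-A_2\beta^{-2}-A_1\beta^{-1})$ for some $A_1\in\mathbb R$.
\end{corollary}

Indeed, $\sigma^2\sim\beta^2\Var\omega$ by dominated convergence. With four moments, $A_1$ is read off from the Taylor expansions $m=\lambda+\beta\E\omega+O(\beta^2)$ and
\[
\sigma^2=\beta^2\Var\omega-\beta^3\,\tfrac{1+r}{1-r}\,\E(\omega-\E\omega)^3+O(\beta^4).
\]
Both norms are concave, hence continuous, in $\beta>0$. So in the setting of the corollary, \cite[Theorem 1.A]{Zy2} extends the bounds of part A to any bounded range of $\beta$, with $C$ depending on the range and on the law. We do not prove that the ratio of the gap to the exponential in part A converges, and we do not treat $\lambda=0$.

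The proofs rest on the renewal structure of bridges used in \cite{F,Zy1,Zy2,IV1}, and on several ideas from directed polymers. The fractional moment and percolation schemes come from \cite{L}. Testing the size-biased environment with partition functions of shorter slabs comes from \cite{BCT}, and propagating an energy bound along open paths comes from \cite{BN}. Our third moment bound is modelled on \cite{CSZ,GQT}, and part B follows the plan of \cite{AKQ1,N}. Two points are particular to this paper. First, the replicas interact through extended pieces of path, and part A requires this interaction with a relative error of order $\sigma^2$. We obtain it by cutting the replicas at their common renewal levels. Second, a truncation and a monotone coupling remove the need for moment computations under the size-biased measure.

Section \ref{prelim} sets up the renewal structure, two criteria for bounding the gap, and the replica expansion. Part A is proved in Section \ref{three} and part B in Section \ref{two}.

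Constants $c,C$ and the symbols $O(\cdot)$, $\asymp$ depend only on $\lambda$, unless we say otherwise. Throughout, $\phi$ is below a threshold which may depend on $\lambda$ and on the constants already chosen. We write $x=(x^{(1)},x^\perp)$ and call $x^{(1)}$ the {\it level} of $x$. The norm $|\cdot|$ on vectors is the supremum norm, and $\|\cdot\|$ is the $\ell^2$ norm. A {\it cube of side} $\varrho$ is the set of lattice points in a translate of $[0,\varrho)^{d-1}$. By symmetry we assume $\hl^{(1)}\ge d^{-1/2}$, and we drop $\hl$ from the norms.

\section{Notation and preliminary results.}\label{prelim}

Let $\xi_x:=e^{\phi-\beta\omega(x)}$ and $\eps:=\Var\xi$. Since $0<\xi\le e^\phi$ and $\E\xi=1$, we have $\eps\le e^\phi-1$. The map $t\mapsto t/(1-rt)$ is bi-Lipschitz on $[0,e^\phi]$, so $\sigma^2\asymp\eps$. For integers $\ell\ge0$,
\begin{equation}\label{xi}
1\le\E\xi^\ell\le\min\big(e^{\phi\ell},\,1+\eps\ell^2e^{\phi\ell}\big),\qquad \Var\xi^\ell\le\eps\ell^2e^{2\phi\ell}.
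\end{equation}
Put $\eta_x(\ell):=\xi_x^\ell/\E\xi^\ell-1$ and $\chi(\ell,\ell'):=\E[\eta_x(\ell)\eta_x(\ell')]$. Then
\begin{equation}\label{chi}
0\le\chi(\ell,\ell')\le\eps\ell\ell'e^{\phi(\ell+\ell')},\qquad 1+\chi(\ell,\ell')\le e^{\phi\ell}.
\end{equation}

For a nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_k)$ let $|\gamma|:=k$, $X(\gamma):=\gamma_k-\gamma_0$ and $\ell_\gamma(x):=\#\{j<k\colon\gamma_j=x\}$. With a parameter $s$ to be fixed below, let
\[
Q(\gamma):=P^\kappa(\gamma)\,e^{(s-\kappa)\hl\cdot X(\gamma)}\prod_x\E\xi^{\ell_\gamma(x)},\qquad W(\gamma):=\prod_x\big(1+\eta_x(\ell_\gamma(x))\big),
\]
where $P^\kappa(\gamma)$ is the product of the jump probabilities. Thus $\E W(\gamma)=1$, $W(\gamma)\le e^{\phi|\gamma|}$ and
\[
Q(\gamma)W(\gamma)=e^{s\hl\cdot X(\gamma)}(2d)^{-|\gamma|}e^{-\sum_{j<|\gamma|}(\lambda+\beta\omega(\gamma_j))}.
\]
This weight is multiplicative under concatenation and nonincreasing in $\omega$.

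\subsection{The renewal structure}
\begin{definition}
A path $\gamma$ of length $k\ge1$ is a bridge if $\gamma_0^{(1)}\le\gamma_j^{(1)}<\gamma_k^{(1)}$ for all $j<k$. Its span is $X(\gamma)^{(1)}$. A break level of $\gamma$ is a level at which it splits into two bridges, and $\gamma$ is irreducible if it has none. A $k$-block is a $k$-tuple $\Gamma=(\gamma^1,\dots,\gamma^k)$ of bridges from the origin, with equal spans and no common break level. We write $|\Gamma|:=\sum_p|\gamma^p|$ and $Q(\Gamma):=\prod_pQ(\gamma^p)$.
\end{definition}

Every bridge splits uniquely into irreducible bridges, which we call its {\it pieces}. The local times of different pieces live on different levels, so $Q$ and $W$ both factorize over pieces. In the same way a tuple of bridges with equal spans splits into blocks.

Conditioned never to go below level $0$, the walk $P^\kappa$ is a concatenation of i.i.d.\ pieces with law $P^\kappa(\gamma)$. A piece ends at level $n$ with the probability that $P^\kappa$ reaches level $n$ before level $-1$. This probability, and so its $k$-th power, converges exponentially fast to a positive limit. By Kendall's renewal theorem the span of a $k$-block therefore has an exponential tail. So has $|\Gamma|$, because level $n$ is reached after time $t$ with probability at most $e^{Cn-ct}$. A small change of $(m,\hl)$, or the passage from $P^\kappa$ to $Q$ with $|s-\kappa|$ small, changes the weight of $\Gamma$ by a factor at most $e^{\delta|\Gamma|}$ with $\delta$ small. By compactness,
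\begin{equation}\label{expmom}
\sum_{\Gamma}Q(\Gamma)e^{c|\Gamma|}\le C,\qquad k=1,2,3.
\end{equation}

By \eqref{xi}, $0\le\prod_x\E\xi^{\ell_\gamma(x)}-1\le\eps|\gamma|^2e^{\phi|\gamma|}$. Hence the $Q$-mass of the irreducible bridges from the origin is $1+O(\eps)$ at $s=\kappa$. Its derivative in $s$ is at least $c$ near $\kappa$, since $v\cdot\hl\ge c$. We can therefore fix $s=\kappa+O(\eps)$ so that this mass equals one. Then
\begin{equation}\label{close}
\sum_{\gamma\text{ irreducible}}|Q(\gamma)-P^\kappa(\gamma)|\,e^{c|\gamma|}\le C\eps.
\end{equation}
We also write $Q$ for the law of an infinite concatenation of i.i.d.\ pieces, whose endpoints we call {\it renewal points}. For a single piece define
\begin{gather*}
\mu:=E_QX^{(1)},\qquad w:=\mu^{-1}E_QX^\perp,\qquad \Sigma:=\mu^{-1}\Cov_Q(X^\perp-wX^{(1)}),\\
\rho_\ell:=\mu^{-1}E_Q\#\{x\colon\ell_\gamma(x)=\ell\}\quad(\ell\ge1),\qquad\tau:=(1,w)\cdot\hl.
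\end{gather*}
The {\it deviation} of a path $\gamma$ is $\max_j|(\gamma_j-\gamma_0)^\perp-w(\gamma_j-\gamma_0)^{(1)}|$.

\begin{proposition}\label{const}
We have $\Sigma\ge cI$, $\;v_1^{d+1}\det\Sigma=\Theta+O(\eps)$, $\;\tau=v\cdot\hl/v_1+O(\eps)$ and
\[
\sum_{\ell\ge1}e^{c\ell}\,\big|\rho_\ell-v_1^{-1}(1-r)^2r^{\ell-1}\big|\le C\eps.
\]
\end{proposition}
\begin{proof}
By \eqref{close} it suffices to compute with $P^\kappa$ in place of $Q$. That walk needs $1/v_1$ steps per level. The law of large numbers and the central limit theorem give $w=v^\perp/v_1$ and $\Sigma=v_1^{-1}(\operatorname{diag}(p_2,\dots,p_d)+p_1ww^T)$, whose determinant is $\Theta/v_1^{d+1}$. The asymptotic fraction of steps that land on a new site is $1-r$. Such a site is visited exactly $\ell$ times with probability $(1-r)r^{\ell-1}$.
\end{proof}

Let $u_n(y)$ be the $Q$-probability that $(n,y)$ is a renewal point. Put
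\[
b_n:=\sum_yu_n(y),\qquad q_n(a):=\sum_yu_n(y)u_n(y+a),
\]
and let $g_\Sigma$ denote the centred Gaussian density with covariance $\Sigma$.

\begin{proposition}\label{llt}
For $n\ge1$ the following hold.

(i) $b_n\ge c$, $\;b_n=\mu^{-1}+O(e^{-cn})$ and $u_n(y)=\mu^{-1}g_{n\Sigma}(y-nw)+O(n^{-d/2})$.

(ii) $q_n(0)=\mu^{-2}g_{2n\Sigma}(0)+O(n^{-d/2})$. For every probability measure $\nu$ on $\Z^{d-1}$,
\[
0\le\|\nu*u_n\|^2-\sum_y(\nu*u_n)(y)\,(\nu*u_n)(y+a)\le C|a|^2n^{-(d+1)/2}.
\]

(iii) The path formed by the first $n$ pieces has deviation at least $\varrho$ with $Q$-probability at most $C\exp(-c\min(\varrho^2/n,\varrho))$.
\end{proposition}
\begin{proof}
For $k\in[-\pi,\pi]^{d-1}$ we have $\sum_nz^n\hat u_n(k)=(1-f(z,k))^{-1}$, where $f(z,k):=E_Q[z^{X^{(1)}}e^{ik\cdot X^\perp}]$. By \eqref{expmom}, $f$ is analytic in $|z|<e^c$ with bounded derivatives. The pieces $(0,\hat e_1)$ and $(0,\hat e_j,\hat e_j+\hat e_1)$, $j\ge2$, have probability at least $c$. So $\operatorname{Re}(1-f)\ge c(|1-z|^2+|k|^2)$ on $|z|\le1$. Also $\partial_zf(1,0)=\mu\ge1$.

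It follows that in a slightly larger disc $1-f$ has no zero when $k$ is away from $0$, and a single simple zero $z(k)$ when $k$ is near $0$. Expanding $f$ gives $\log z(k)=-ik\cdot w+\frac12k\cdot\Sigma k+O(|k|^3)$. By the residue theorem,
\[
\hat u_n(k)=\mu^{-1}e^{ink\cdot w-nk\cdot\Sigma k/2}+O\big((|k|+n|k|^3)e^{-cn|k|^2}+e^{-cn}\big).
\]
Fourier inversion and Plancherel's identity give (i) and (ii). For the second part of (ii) use $1-\cos(k\cdot a)\le C|k|^2|a|^2$, and for $b_n\ge c$ at small $n$ use the piece $(0,\hat e_1)$. For (iii), apply the exponential maximal inequality to the centred sums of $X^\perp-wX^{(1)}$, and a union bound to the lengths of the pieces.
\end{proof}

\subsection{Two criteria}
Let $\hat G(x,x')$ be the sum of $Q(\gamma)W(\gamma)$ over all paths from $x$ to $x'$. Let $B_n(y,y')$ be the same sum over bridges from $(0,y)$ to $(n,y')$, so that $\E B_n(y,y')=u_n(y'-y)$. For a measure $\nu$ put $B_n(\nu,y'):=\sum_y\nu(y)B_n(y,y')$ and $B_n(\nu):=\sum_{y'}B_n(\nu,y')$.

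We have
\begin{equation}\label{ZG}
c\,e^{-sL'}\sum_{L\le x\cdot\hl\le L'}\hat G(0,x)\le Z_{L,\omega}\le e^{-sL}\sum_{L\le x\cdot\hl<L+1}\hat G(0,x).
\end{equation}
For the left inequality, cut each path at $T_L$. Without the factor $e^{s\hl\cdot X}$, its possible continuations have total weight at most $(1-e^{-\lambda})^{-1}$.

Next let $h:=s\hl-\delta\hat e_1$, with $\delta>0$ a small constant. Since $m-\lambda$ and $s-\kappa$ are small, $\sum_i\cosh(h^{(i)}+y^{(i)})\le de^{\lambda-c}$ for $|y|\le c$. Bounding $\omega$ below by zero, we obtain for every $\omega$
\begin{equation}\label{back}
\hat G(0,x)\le Ce^{-c|x|}\qquad\text{if }x^{(1)}\le0.
\end{equation}
If $x^{(1)}=n\ge1$, cut the path at its last visit to level $0$ and at its next visit to level $n$. This gives
\begin{equation}\label{GB}
\hat G(0,x)\le C\sum_{y,y'}e^{-c|y|}B_n(y,y')e^{-c|x^\perp-y'|}.
\end{equation}
By Proposition \ref{llt}(iii), then,
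\begin{equation}\label{tail}
\sum_{x^{(1)}=n,\ |x^\perp-nw|\ge\varrho}\E\hat G(0,x)\le C\exp(-c\min(\varrho^2/n,\varrho)),\qquad\varrho\ge0.
\end{equation}
By \eqref{back} and \eqref{tail}, the right-hand sum in \eqref{ZG} has mean $O(L)$. For $L'=L+C\sqrt L$ the left-hand sum has mean at least $c$, by Proposition \ref{llt}(i). Hence
\[
\beta^*_\lambda=s.
\]

\begin{proposition}\label{frac}
Let $\theta,\delta\in(0,1)$, $a\in(0,\frac12)$, $N\in\mathbb N$ and $1\le\varrho\le\sqrt N$. Suppose that $\E B_N(\nu)^\theta\le a$ for every probability measure $\nu$ on a cube of side $\varrho$. For a suitable constant $C_\theta$ put $a':=C_\theta\,a\,(\varrho^{-1}\sqrt N\log\frac1a)^{d-1}$. If $a'<1$, then
\[
\alpha^*_\lambda-\beta^*_\lambda\ge\min\Big\{c_\delta,\ \frac{(1-\delta)\log(1/a')}{\theta\tau N}\Big\},
\]
where $c_\delta>0$ depends only on $\lambda$ and $\delta$.
\end{proposition}
\begin{proof}
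Let $M(n)\le1$ be the supremum of $\E B_n(\nu)^\theta$ over such $\nu$. For $n>N$, cut a bridge at its first and last visits to level $N$. By \eqref{back}, $B_n(\nu)\le B'_{n-N}(\nu')$, where
\[
\nu'(y'):=C\sum_yB_N(\nu,y)e^{-c|y-y'|}
\]
and $B'$ is a copy of $B$ that uses only levels $\ge N$. In particular $B'$ is independent of $\nu'$. Partition $\Z^{d-1}$ into cubes $I$ of side $\varrho$. Then $M(n)\le M(n-N)\sup_\nu\sum_I\E\nu'(I)^\theta$.

Each term of this sum is at most $Ca$. By Jensen's inequality and Proposition \ref{llt}(iii) it is also at most $C\exp(-c\theta\operatorname{dist}(I,Nw+\operatorname{supp}\nu)/\sqrt N)$. So the sum is at most $a'$, and $M(n)\le(a')^{n/N-1}$. By \eqref{GB} and the Borel--Cantelli lemma, almost surely
\[
\limsup_{n\to\infty}\frac1n\log\sum_{x^{(1)}=n}\hat G(0,x)\le\frac{\log a'}{\theta N}.
\]
Use this in the upper bound of \eqref{ZG} for the points with $x^{(1)}\ge(1-\delta)L/\tau$. The other points of that sum satisfy $|x^\perp-wx^{(1)}|\ge c\delta L$. By \eqref{back} and \eqref{tail} their total mean is at most $CLe^{-c_\delta L}$. A second use of Borel--Cantelli finishes the proof.
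\end{proof}

For the opposite bound fix $N\in\mathbb N$, $K\ge1$ and $1\le\varrho\le\Delta<\tau N$. Let $e$ be the first coordinate vector of $\Z^{d-1}$. The {\it box} $(i,k)$ is the cube $iNw+k\Delta e+[0,\varrho)^{d-1}$, placed at level $iN$. For a probability measure $\nu$ on this box, let $\nu^\pm(y)$ be the total weight $QW$ of the bridges that start according to $\nu$, have deviation at most $K\Delta$, and end at the point $y$ of the box $(i+1,k\pm1)$.

\begin{proposition}\label{perc}
There is $q_K>0$, depending only on $K$, with the following property. Let $a\in(0,1)$, and let $\mathcal M$ be a class of probability measures on boxes which contains the uniform ones. Suppose that for each $\nu\in\mathcal M$, with probability at least $1-q_K$, both $\nu^+$ and $\nu^-$ have mass at least $a$ and belong to $\mathcal M$ after normalization. Then
\[
\alpha^*_\lambda-\beta^*_\lambda\le\frac{\log(1/a)}{\tau N-\Delta}.
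\]
\end{proposition}
\begin{proof}
By induction on $i$ we assign to each box $(i,k)$, with $i+k$ even, a measure in $\mathcal M$ that depends only on the levels below $iN$. A box is {\it open} if the event in the hypothesis occurs for its measure. The box $(0,0)$ is {\it reached}, and $(i+1,k\pm1)$ are reached if $(i,k)$ is reached and open. A reached box with $i\ge1$ receives the normalized $\nu^\pm$ of its leftmost reached open parent. All other boxes receive the uniform measure.

Given the levels below $iN$, boxes $(i,k)$ whose indices $k$ differ pairwise by more than $2K+2$ are open independently, since they use disjoint sets of sites. So any $n$ given boxes are all closed with probability at most $q_K^{\,n/(2K+4)}$. If $q_K$ is small, the contour argument for oriented percolation \cite[Section 10]{Du} shows that with positive probability a box is reached for every $i$.

On that event, for each $i$, the bridges from some point $y_i$ of the box $(0,0)$ to some box $(i,k)$, $|k|\le i$, have total weight at least $a^i$. Their displacements along $\hl$ lie in an interval $[L_i,L_i+C\varrho]$ with $L_i\ge i(\tau N-\Delta)-C\varrho$. One point occurs as $y_i$ infinitely often. The lower bound of \eqref{ZG}, applied from that point, gives the claim, because $\alpha_\lambda^*$ is non-random.
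\end{proof}

\subsection{Replicas}\label{rep}
Let $k\in\{2,3\}$. For $k$ independent $Q$-paths the successive blocks are i.i.d. Their mean span is $\mu^k$, because $b_n^k\to\mu^{-k}$. For a $k$-block $\Gamma$ and an {\it offset} $a\in\Z^{d-1}$, let $\gamma^2_a:=\gamma^2+(0,a)$ and
\[
J(\Gamma,a):=\Cov\big(W(\gamma^1),W(\gamma^2_a)\big)=\prod_x\big(1+\chi(\ell_{\gamma^1}(x),\ell_{\gamma^2_a}(x))\big)-1.
\]
By \eqref{chi},
\begin{equation}\label{J}
0\le J(\Gamma,a)\le\eps|\Gamma|^2e^{C\phi|\Gamma|}\,1_{|a|\le|\Gamma|}.
\end{equation}
Put $j_k:=\sum_{\Gamma,a}Q(\Gamma)J(\Gamma,a)$, $\;\zeta_x:=\sum_{\ell\ge1}\rho_\ell\eta_x(\ell)$ and $\varsigma^2:=\Var\zeta_x$.

\begin{proposition}\label{j}
We have $j_k=\mu^k\varsigma^2+O(\eps^2)$ and $\varsigma^2=\sigma^2/v_1^2+O(\eps^2)$.
\end{proposition}
\begin{proof}
Replacing $J$ by its linear part $\sum_x\chi$ makes an error of at most $\eps^2|\Gamma|^4e^{C\phi|\Gamma|}1_{|a|\le|\Gamma|}$. By \eqref{expmom} this contributes $O(\eps^2)$ to $j_k$. Summed over $a$, the linear part equals
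\[
\sum_n\sum_{\ell,\ell'\ge1}\chi(\ell,\ell')\,N^1_n(\ell)N^2_n(\ell'),
\]
where $N_n^p(\ell)$ counts the sites of level $n$ at which $\gamma^p$ has local time $\ell$. For an infinite $Q$-path, $E_QN_n(\ell)\to\rho_\ell$ by the renewal theorem. The paths are independent, so by the renewal--reward theorem the mean of $\sum_nN^1_n(\ell)N^2_n(\ell')$ over one block is $\mu^k\rho_\ell\rho_{\ell'}$. This proves the first claim.

By \eqref{xi} and Proposition \ref{const}, $\zeta$ differs by $O(\eps^{3/2})$ in $L^2$ from the centred version of $v_1^{-1}(1-r)^2\sum_{\ell\ge1}r^{\ell-1}\xi^\ell$. The latter has variance $\sigma^2/v_1^2$, which proves the second claim.
\end{proof}

For two bridges between the same pair of levels, $\E[W(\gamma^1)W(\gamma^2)]$ is the product of $1+J$ over their blocks. We expand this product and call a block {\it marked} if it contributes $J$. A maximal run of unmarked blocks, possibly empty, is a {\it gap}. A gap of span $t$ moves the replicas independently with the kernel $u_t$. So it takes offset $a'$ to offset $a$ with total weight $q_t(a-a')\le q_t(0)$. A third replica adds a factor $b_t$.

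A {\it stretch} is a nonempty sequence of marked blocks, together with their offsets and the gaps between them, considered up to translation. Its weight is the product of the weights of its parts. With $k$ replicas, of which only the first two interact, the stretches with $i$ marked blocks satisfy
\begin{equation}\label{stretch}
\sum\text{weight}\cdot e^{-\text{span}/N}\le j_k^{\,i}\,\cR_k(N)^{i-1},\qquad\cR_k(N):=\sum_{t\ge0}e^{-t/N}q_t(0)b_t^{k-2}.
\end{equation}
Finally, $\Var B_n(\nu)$ is the sum, over $t,t'\ge0$ and over two-replica stretches of span $n-t-t'$, of
\begin{equation}\label{var}
\Big(\sum_y(\nu*u_t)(y)\,(\nu*u_t)(y+a)\Big)\cdot\text{weight}\cdot b_{t'}^2,
\end{equation}
where $a$ is the offset at which the stretch begins.

\section{The gap between the Lyapounov norms in $d=3$}\label{three}

The correlation length is $N_*:=\exp(4\pi\sqrt\Theta/\sigma^2)$. Proposition \ref{llt} gives
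\[
\cR_k(N)=\frac{\log N}{4\pi\mu^k\sqrt{\det\Sigma}}+O(1),\qquad N\ge1.
\]
Combining this with Propositions \ref{const} and \ref{j}, we find that for each fixed $A>0$ and small $\phi$,
\begin{equation}\label{key}
j_k\cR_k(AN_*)=1+\frac{\sigma^2}{4\pi\sqrt\Theta}\big(\log A+O(1)\big),\qquad k=2,3,
\end{equation}
with $O(1)$ not depending on $A$. In particular, for large $A$ and $N=\lceil N_*/A\rceil$,
\begin{equation}\label{small}
\frac1{1-j_k\cR_k(N)}\le\frac C{\eps\log A},\qquad\sum_{\text{stretches}}\text{weight}\cdot e^{-\text{span}/N}\le\frac C{\log A}.
\end{equation}

The first proposition describes the scales below $N_*$, and the other two describe the scales above it.

\begin{proposition}\label{below}
Let $A$ be large, $N=\lceil N_*/A\rceil$ and $\cE(\nu):=\sum_{t<N}\|\nu*u_t\|^2$. For every probability measure $\nu$,
\[
\Var B_N(\nu)\le\frac{C\cE(\nu)}{\log A},\qquad\E\,\cE\big(B_N(\nu,\cdot)\big)\le C\Big(1+\frac{\cE(\nu)}{\log A}\Big).
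\]
\end{proposition}

\begin{proposition}\label{above}
Let $n\ge CN_*$, and let $\nu$ be uniform on a cube of side $\sqrt n$. Then
\[
\Var B_n(\nu)\ge cn/N_*,\qquad\E B_n(\nu)^3\le Ce^{Cn/N_*}.
\]
\end{proposition}

\begin{proposition}\label{kill}
For every $a>0$ there is $C_a$ such that, for small $\phi$, some integer $N\le C_aN_*$ has the following property: $\E B_N(\nu)^{1/2}\le a$ for every probability measure $\nu$ on a cube of side $\sqrt N$.
\end{proposition}

We first deduce the theorem from them.

\vskip 2mm
{\bf Proof of Theorem \ref{main}, part A.}
Apply Proposition \ref{frac} with $\theta=\delta=\frac12$ and $\varrho=\sqrt N$, where $a$ is a constant so small that $a'\le e^{-1}$, and $N$ comes from Proposition \ref{kill}. This gives $\alpha^*_\lambda-\beta^*_\lambda\ge c/N_*$.

For the upper bound we use Proposition \ref{perc} with $N=\lceil N_*/A\rceil$ and $\varrho=\Delta=\sqrt N$. By Proposition \ref{llt}(i) and (iii) there are constants $K$ and $c_0>0$ such that the masses of $\nu^\pm$ have mean at least $2c_0$, for every $\nu$. Let $\mathcal M:=\{\nu\colon\cE(\nu)\le M\}$ and $\log A=M^2$. For large $M$ this class contains the uniform measures.

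All covariances of the $W$'s are nonnegative. So restricting the set of bridges can only reduce the variance, and it also reduces $\cE$. For $\nu\in\mathcal M$, Proposition \ref{below} then shows that the mass of $\nu^\pm$ has variance at most $C/M$, and that $\E\,\cE(\nu^\pm)\le C$. By the inequalities of Chebyshev and Markov, outside an event of probability $C/M$ both $\nu^\pm$ have mass at least $c_0$ and satisfy $\cE(\nu^\pm)\le c_0^2M$. Since $\cE$ is quadratic, their normalizations are then in $\mathcal M$. Fix $M$ with $C/M\le q_K$. We conclude that $\alpha^*_\lambda-\beta^*_\lambda\le C/N\le C/N_*$. \hfill$\Box$

\subsection{Proof of Proposition \ref{below}}
The variance bound follows from \eqref{var} and \eqref{small}.

For the second bound we need to control stretches of a given span. Let $j(t)\le C\eps e^{-ct}$ be the part of $j_2$ that comes from blocks of span $t$. Put $q(t):=q_t(0)$, $f:=q*j$ and $V:=\sum_{i\ge0}f^{*i}$. The stretches of span $t$ have total weight at most $U(t):=(j*V)(t)$. By \eqref{small},
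\[
\sum_{t\le N}V(t)\le\frac C{\eps\log A},\qquad\sum_{t\le N}U(t)\le\frac C{\log A}.
\]
Since $q(t)\le C/(1+t)$, the function $f_1(t):=tf(t)$ is bounded by $C\eps$. The identity $tV(t)=(V*f_1*V)(t)$ therefore gives $tV(t)\le C/(\eps\log^2A)$ for $t\le N$. Convolving with $j$, we get
\begin{equation}\label{U}
U(t)\le\frac C{N\log A},\qquad N/3\le t\le N.
\end{equation}

Now expand
\[
\E\,\cE(B_N(\nu,\cdot))=\sum_{t<N}\sum_{y,y'}\E[B_N(\nu,y)B_N(\nu,y')]\,q_t(y-y').
\]
The term with no marked block is $\sum_{t<N}\|\nu*u_N*u_t\|^2\le C$. In the other terms let $t_1,t_2,t_3$ be the spans of the first gap, the stretch and the last gap. Whatever the offset at the end of the stretch, the last gap and the kernels $q_t$ contribute at most
\[
\sum_{t<N}\|u_{t_3}*u_t\|_\infty\le C\psi(t_3),\qquad\psi(t):=1+\log\frac{2N}{1+t}.
\]
So these terms sum to at most
\[
C\sum_{t_1+t_2+t_3=N}\|\nu*u_{t_1}\|^2\,U(t_2)\,\psi(t_3),
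\]
where $t_2\ge1$. Note that $\sum_{t\le N}\psi(t)\le CN$. One of the $t_i$ is at least $N/3$. If it is $t_1$, use $\|\nu*u_{t_1}\|^2\le C/N$ to get $C/\log A$. If it is $t_2$, use \eqref{U} to get $C\cE(\nu)/\log A$. If it is $t_3$, use $\psi(t_3)\le C$ to get $C\cE(\nu)/\log A$ again. \hfill$\Box$

\subsection{Proof of Proposition \ref{above}}
{\bf The variance.} Let $N=AN_*$ and $\cR=\cR_2(N)$, with $A$ a large constant. By \eqref{key}, $\cR\ge c/\eps$. By Proposition \ref{llt}(ii),
\[
\sum_te^{-t/N}q_t(a-a')\ge\big(\cR-C|a-a'|^2\big)_+\ge\cR\,\psi(a)\psi(a'),\qquad\psi(a):=(1-C_1\eps|a|^2)_+,
\]
where $C_1$ does not depend on $A$. Here we used $(1-x-y)_+\ge(1-2x)_+(1-2y)_+$ for $x,y\ge0$.

Let $j'$ be the sum that defines $j_2$, with the extra factor $e^{-\text{span}/N}\psi(a)\psi(a')$, where $a'$ is the offset at the end of the block. By \eqref{expmom} and \eqref{J}, $j'\ge j_2-C\eps^2$. By \eqref{key} we can thus fix $A$ so that $j'\cR\ge1$.

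Consider the stretches with $i$ marked blocks whose initial offset satisfies $\psi(a)>0$. For them the left side of \eqref{stretch} is at least $(j')^i\cR^{i-1}\ge j_2/2$. By \eqref{stretch} and \eqref{key}, those of span greater than $n/3$ contribute at most
\[
e^{-n/(6N)}j_2\big(j_2\cR_2(2N)\big)^{i-1}\le j_2e^{-n/(6N)+C\eps i}.
\]
This is at most $j_2/4$ if $n\ge CN_*$ and $i\le cn/(\eps N_*)$. Sum over these $i$. The stretches with span at most $n/3$ and $\psi(a)>0$ then have total weight at least $cn/N_*$.

For $n/3\le t\le n/2$ we have $\|\nu*u_t\|^2\ge c/n$, by Proposition \ref{llt}(i). If $\psi(a)>0$, then $|a|^2\le C/\eps\le\sqrt n$. So by Proposition \ref{llt}(ii) the first factor in \eqref{var} is at least $c/n$. Summing \eqref{var} over these $t$ and these stretches gives $\Var B_n(\nu)\ge cn/N_*$.

\vskip 2mm
{\bf The third moment.} Within a $3$-block,
\[
\E[W(\gamma^1)W(\gamma^2)W(\gamma^3)]=1+J_{12}+J_{13}+J_{23}+J_{123},
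\]
where $J_{pq}$ is the covariance of the pair $\{p,q\}$ and $J_{123}:=\E\prod_p(W(\gamma^p)-1)$. The last term vanishes if one path is disjoint from the other two, and hence unless both offsets are at most $2|\Gamma|$. By the Cauchy--Schwarz inequality and $|W(\gamma)-1|\le e^{\phi|\gamma|}$, we have $|J_{123}|\le C\eps|\Gamma|^2e^{C\phi|\Gamma|}$. So the sum of $Q(\Gamma)|J_{123}|$ over blocks and offsets is at most $C\eps$.

Expand the product over blocks. Each marked block is now labelled by a pair or by the triple. Group each maximal run of marked blocks that carry the same pair into a stretch, and count each block labelled by the triple as a stretch on its own. Let $I_1,\dots,I_k$ be the labels of the successive stretches, and let $t_i$ be the span of the gap before stretch $i$. The final gap contributes at most one.

Fix the stretches up to translation, and fix the $t_i$. It remains to sum over the displacements $\Delta_i^p$ of replica $p$ during gap $i$. These have kernel $u_{t_i}$, or $\nu*u_{t_1}$ when $i=1$. They are subject to the constraint that the replicas in $I_i$ have the prescribed offsets at the beginning of stretch $i$. We treat the constraints in the order $i=k,\dots,1$, as follows.
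\begin{itemize}
\item If $i\ge2$ and $I_{i-1}$ is a pair, take $p\in I_i\setminus I_{i-1}$. The variables $\Delta^p_{i-1}$ and $\Delta^p_i$ do not enter the constraints with smaller index, and the constraint on $p$ fixes their sum. This gives a factor $\|u_{t_{i-1}}*u_{t_i}\|_\infty\le C/(1+t_{i-1}+t_i)$.
\item If $i\ge2$ and $I_{i-1}$ is the triple, take any $p\in I_i$. The constraint on $p$ fixes $\Delta_i^p$ and gives a factor $C/(1+t_i)$.
\item If $i=1$, take any $p\in I_1$. The same step gives $\|\nu\|_\infty\le C/n$.
\item If $I_i$ is the triple, one more constraint remains, between the two replicas other than $p$. It fixes one more $\Delta_i^q$ and gives a further factor $C/(1+t_i)$.
\end{itemize}
No variable is used twice. Since $(1+t_{i-1})(1+t_i)\ge1+t_{i-1}+t_i$, the product of all the factors is at most
\[
\frac{C^k}n\prod_{i=2}^k\frac1{1+t_{i-1}+t_i}.
\]
By Hilbert's inequality the matrix $((1+t+t')^{-1})_{t,t'\ge0}$ has norm $\pi$ on $\ell^2$. So the sum of the last display over $t_1,\dots,t_k\in[0,n]$ is at most $C^k$.

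The stretches have total span at most $n$. We may therefore insert their factors $e^{-\text{span}/N}$ at the price $e^{n/N}$, where now $N=\lceil N_*/A\rceil$. Using \eqref{small} and summing over the at most $4^k$ sequences of labels,
\[
\E B_n(\nu)^3\le1+e^{n/N}\sum_{k\ge1}\Big(\frac C{\log A}\Big)^k.
\]
Taking $A$ to be a large constant finishes the proof. \hfill$\Box$

\subsection{Proof of Proposition \ref{kill}}
Let $\delta>0$. We choose constants $R_0,M,A,H,R,K$ in this order, depending only on $\lambda$ and $\delta$, and we set $n:=\lceil AN_*\rceil$ and $N:=Kn$. First take $R_0\ge1$ so that the first $N$ pieces of a $Q$-path have deviation greater than $R_0\sqrt N$ with probability at most $\delta$. The constant $M\ge1$ is fixed in Step 2.

\vskip 2mm
{\bf Step 1: a bounded local test.} Let $I$ be a cube of side $\sqrt n$ containing the origin, and let $\nu_I$ be uniform on $I$. By Proposition \ref{above} we can choose $A$, and then $H$, so that $\bar B:=B_n(\nu_I)$ satisfies $\E\bar B^2\ge M+3$ and $\E\bar B^3\le H$. Then
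\[
\E[\bar B(\bar B\wedge H)]\ge\E\bar B^2-H^{-1}\E\bar B^3\ge M+2.
\]
Let $B^R(y)$ be the part of $B_n(\delta_y)$ that comes from bridges of deviation at most $R\sqrt n$. Put
\[
\bar B^R(x):=\frac1{|I|}\sum_{y\in x+I}B^R(y),\qquad F(x):=\bar B^R(x)\wedge H.
\]
The function $t\mapsto t(t\wedge H)$ is $2H$-Lipschitz, and $\E[\bar B-\bar B^R(0)]\le Ce^{-cR}$. So for large $R$ we have $\Cov(F(0),\bar B^R(0))\ge M$.

The variables $B^R(y)$, $F(x)$ and $\bar B^R(x)-F(x)$ are nonincreasing functions of $\omega$. By the Harris inequality their covariances are nonnegative. Hence
\begin{equation}\label{S}
S:=\frac1{|I|}\sum_y\Cov(F(0),B^R(y))\ge M,\qquad\sum_x\Cov(F(0),F(x))\le|I|\,S.
\end{equation}
Also $F(x)$ and $B^R(y)$ are independent if $|x-y|>(2R+1)\sqrt n$.

\vskip 2mm
{\bf Step 2: the global test.} Let $y_0$ be a point of the cube that supports $\nu$. For $0\le i<K$, let $F_i(x)$ be the variable $F(x)$ shifted to the slab of levels $[in,(i+1)n)$. Define
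\[
\Lambda_i:=\{x\colon|x-y_0-inw|\le(R_0+2)\sqrt N\},\qquad Y:=\frac1{|I|}\sum_{i<K}\sum_{x\in\Lambda_i}F_i(x).
\]
The slabs are independent and $|\Lambda_i|\le CR_0^2K|I|$. So \eqref{S} gives $\Var Y\le CR_0^2K^2S$. Let $c_0>0$ be a constant with $b_t\ge2c_0$ for all $t$. By Chebyshev's inequality we can fix $M$, depending only on $\lambda,R_0,\delta$, such that
\begin{equation}\label{null}
\mathbb P\big(|Y-\E Y|\ge c_0KS/4\big)\le CR_0^2/S\le\delta.
\end{equation}

\vskip 2mm
{\bf Step 3: the size-biased environment.} Sample an infinite $Q$-path $\gamma$ with starting point distributed according to $\nu$. Given $\gamma$, let the variables $\tilde\omega(x)$ be independent, with the law of $\omega(x)$ tilted by $1+\eta_x(\ell_\gamma(x))$. This tilt is nonincreasing in $\omega(x)$. Using quantile functions of i.i.d.\ uniform variables $\mathsf U_x$, we can therefore couple the fields so that $\tilde\omega\le\omega$, with $\omega$ independent of $\gamma$. We write $\mathbf P$ and $\mathbf E$ for this coupling, and a tilde for functions of $\tilde\omega$. Then $\tilde F_i(x)\ge F_i(x)$ for all $i$ and $x$.

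If $\gamma$ has a renewal point $(in,y_i)$, put
\[
D_i:=\frac1{|I|}\sum_{|x-y_i|\le(2R+1)\sqrt n}\big(\tilde F_i(x)-F_i(x)\big).
\]
Otherwise put $D_i:=0$. We have $0\le D_i\le CR^2H$. Take $K\ge(2R+1)^2$. By the choice of $R_0$, the inequality $\tilde Y\ge Y+\sum_{i<K}D_i$ then holds with probability at least $1-\delta$.

Let $\mathcal G_i$ be generated by the starting point, the pieces that begin below level $in$, and the $\mathsf U_x$ with $x^{(1)}<in$. Then $D_i$ is $\mathcal G_{i+1}$-measurable. The event that $in$ is a renewal level lies in $\mathcal G_i$, and on this event the later pieces are again i.i.d. As $\tilde F_i\ge F_i$, we get a lower bound on the conditional mean of $D_i$ by keeping only the paths that cross slab $i$ as a bridge of deviation at most $R\sqrt n$. For such a bridge $\gamma'$, shifted back to level $0$, the mean of $\tilde F_i(x)-F_i(x)$ is $\Cov(F(x),W(\gamma'))$. Thus, when $in$ is a renewal level,
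\[
\mathbf E[D_i\mid\mathcal G_i]\ge\frac1{|I|}\sum_x\Cov(F(x),B^R(y_i))=S.
\]

The number of renewal levels among $0,n,\dots,(K-1)n$ has mean at least $2c_0K$. Its variance is at most $CK$, since $b_t=\mu^{-1}+O(e^{-ct})$. The martingale sum $\sum_{i<K}(D_i-\mathbf E[D_i\mid\mathcal G_i])$ has variance at most $CKR^4H^2$, while $S\ge1$. So for large $K$ we have $\sum_{i<K}D_i\ge c_0KS/2$ with probability at least $1-\delta$.

\vskip 2mm
{\bf Step 4: conclusion.} Let $\mathcal A:=\{Y-\E Y>c_0KS/4\}$, an event which depends on the levels in $[0,N)$. By \eqref{null}, $\mathbb P(\mathcal A)\le\delta$. By \eqref{null} and Step 3,
\[
\E[B_N(\nu);\mathcal A^c]=\mathbf P(\tilde\omega\notin\mathcal A,\ N\text{ is a renewal level})\le3\delta.
\]
Since $\E B_N(\nu)\le1$, the Cauchy--Schwarz inequality gives
\[
\E B_N(\nu)^{1/2}\le\mathbb P(\mathcal A)^{1/2}+\E[B_N(\nu);\mathcal A^c]^{1/2}\le3\sqrt\delta.
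\]
Take $\delta=a^2/9$. \hfill$\Box$

\section{The gap between the Lyapounov norms in $d=2$}\label{two}

Here the correlation length and the transversal scale are
\[
N_*:=\Sigma/\varsigma^4\asymp\eps^{-2},\qquad\varrho:=\sqrt{\Sigma N_*}.
\]
By Propositions \ref{const} and \ref{j}, part B is equivalent to
\begin{equation}\label{goal}
24\,\tau N_*\,(\alpha^*_\lambda-\beta^*_\lambda)\to1.
\end{equation}
We rescale a site $x$ to $(x^{(1)}/N_*,(x^\perp-wx^{(1)})/\varrho)$.

Let $\cZ(t,x;t',y)$ be the fundamental solution of $\partial_t\cZ=\frac12\partial_y^2\cZ+\cZ\dot W$, where $\dot W$ is space-time white noise. Let $g_t$ be the heat kernel. We use the following known facts.
\begin{itemize}
\item[(Z1)] $\cZ$ is given by its Wiener chaos series. It is continuous and positive for $t<t'$, satisfies the Chapman--Kolmogorov equation, and is independent over disjoint time intervals. The law of the field $\cZ(t,x;t',y)/g_{t'-t}(y-x)$ is invariant under translations and shears \cite{AKQ2,AJRS}.
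\item[(Z2)] $T^{-1}\log\cZ(0,0;T,0)\to-\frac1{24}$ in probability \cite{ACQ}.
\item[(Z3)] $T^{-1}\log\E\cZ(0,0;T,0)^\theta\to(\theta^3-\theta)/24$ for every $\theta>0$ \cite{DT}.
\end{itemize}
For a measure $\bar\nu$ and an interval $I$, put $\cZ_T(\bar\nu,I):=\int\bar\nu(dx)\int_I\cZ(0,x;T,y)\,dy$.

\begin{proposition}\label{conv}
Fix $T>0$ and let $N=\lfloor TN_*\rfloor$. Consider a sequence of models with $\phi\to0$. Let $\nu$ be probability measures on level $0$ which, after rescaling, have uniformly bounded supports and converge weakly to $\bar\nu$. Let $I_N$ be either the whole of level $N$, with $I=\mathbb R$, or intervals of level $N$ that converge after rescaling to a bounded interval $I$. Then $\mu\sum_{y\in I_N}B_N(\nu,y)$ converges in law to $\cZ_T(\bar\nu,I)$.
\end{proposition}

\begin{proposition}\label{she}
Let $\bar\nu$ range over the probability measures on $[0,1]$.

(i) For $\theta\in(0,1)$, $\;\limsup_{T\to\infty}T^{-1}\log\sup_{\bar\nu}\E\cZ_T(\bar\nu,\mathbb R)^\theta\le(\theta^3-\theta)/24$.

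(ii) For $\delta\in(0,\frac14)$ and $I=\pm\delta T+[0,1]$, the probability that $\cZ_T(\bar\nu,I)\le e^{-T(1/24+\delta/2)}$ tends to zero as $T\to\infty$, uniformly in $\bar\nu$.
\end{proposition}

{\bf Proof of Theorem \ref{main}, part B.}
Let $N=\lfloor TN_*\rfloor$. Probability measures on $[0,1]$ form a compact set. So, by passing to subsequences, Proposition \ref{conv} transfers the estimates of Proposition \ref{she} to the polymer for small $\phi$. The transfer is uniform in the model and in the measure $\nu$ on a cube of side $\varrho$.

Fix $\theta,\delta\in(0,\frac14)$ and take $T$ large. The variables $B_N(\nu)^\theta$ are uniformly integrable, since $\E B_N(\nu)\le1$. Hence the hypothesis of Proposition \ref{frac} holds with $a=e^{-\theta T(1-2\theta^2)/24}$. As $\sqrt N/\varrho\le C\sqrt T$, we have $a'\le e^{-\theta T(1-3\theta^2)/24}$ for large $T$. So the lower limit in \eqref{goal} is at least $(1-\delta)(1-3\theta^2)$.

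For the upper limit, use Proposition \ref{perc} with $\Delta=\delta T\varrho$, $K=C_2/\delta$, $a=e^{-T(1/24+\delta)}$, and $\mathcal M$ the class of all probability measures on boxes. By Proposition \ref{llt}(iii) we can choose the constant $C_2$ so that the bridges of deviation greater than $K\Delta=C_2T\varrho$ have mean total weight at most $Ce^{-T}$. Their weight thus exceeds $a$ with probability at most $Ce^{-T/2}$.

Since $K$ does not depend on $T$, we can take $T$ so large that this probability is below $q_K/2$. By Proposition \ref{she}(ii) we can also ensure that, for small $\phi$, each of the two target boxes receives total weight at least $2a$ with probability at least $1-q_K/4$. The hypothesis of Proposition \ref{perc} then holds. As $\Delta/N\to0$, the upper limit in \eqref{goal} is at most $1+24\delta$. Let $\theta,\delta\to0$. \hfill$\Box$

\subsection{Proof of Proposition \ref{conv}}
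Expanding the product $W(\gamma)$ gives an orthogonal decomposition $\sum_{y\in I_N}B_N(\nu,y)=\sum_SB_S$ over finite sets of sites. For $S=\{x_1,\dots,x_k\}$, listed by nondecreasing level,
\[
B_S=\sum_{\ell_1,\dots,\ell_k\ge1}\pi(S,\ell)\prod_i\eta_{x_i}(\ell_i).
\]
Here $\pi(S,\ell)$ is the probability that the $Q$-path started according to $\nu$ has a renewal point in $I_N$ and, before that point, local time $\ell_i$ at $x_i$ for every $i$. Thus $\E B_S^2$ is a sum, over pairs of bridges, of the nonnegative terms $\prod_{x\in S}\chi$. We bound such sums by the expansion of Section \ref{rep}. We will use that $\sum q_t(0)\le C\sqrt{1+u}$ when $t$ runs over any interval of length $u$. Constants may now depend on $T$.

\vskip 2mm
{\bf Large sets.} Replace $\chi$ by $2\chi$ in $J$. The total weight of a marked block remains $O(\eps)$, while $\cR_2(c'N_*)\le C\sqrt{c'}/\eps$. For a small constant $c'$, the series \eqref{stretch} therefore converges geometrically, and $\sum_S2^{|S|}\E B_S^2\le C$. So it suffices to treat sets of a fixed size $k$, on which the constants may also depend from now on.

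\vskip 2mm
{\bf Close points.} Call $S$ {\it separated} if the $k+2$ levels $0,x_1^{(1)},\dots,x_k^{(1)},N$ are at mutual distances at least $\delta N_*$. If $S$ is not separated, there are two possibilities. One is that some marked block contains two points of $S$; the weight of that block is then $O(\eps^2)$ rather than $O(\eps)$. The other is that some gap has span at most $\delta N_*$. If this is the last gap, then the span of the first gap is confined to an interval of length $\delta N_*$, given the other spans. Since $\eps\sqrt{N_*}\asymp1$, the non-separated sets contribute at most $C(\eps+\sqrt\delta)$ to $\sum_S\E B_S^2$.

\vskip 2mm
{\bf Separated sets.} Decompose $\pi(S,\ell)$ according to the pieces that visit the points $x_i$. By \eqref{expmom}, paths with a piece longer than $N^{1/4}$ among the first $N$ contribute at most $CNe^{-cN^{1/4}}e^{-c\sum\ell_i}$. For the other paths the $k$ pieces are distinct, and Proposition \ref{llt}(i) applies to the $k+1$ intervals between and around them. Each interval gives $\mu^{-1}$ times a Gaussian kernel. Summing over the $i$-th piece and over the position of $x_i$ in it gives $\mu\rho_{\ell_i}$. Hence, uniformly in $\ell$ and in separated $S$,
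\begin{equation}\label{kernel}
\mu\,\pi(S,\ell)=\varrho^{-k}\Big(\psi_k(S)\prod_i\rho_{\ell_i}+o(1)\,e^{-c\sum\ell_i}\Big).
\end{equation}
Here, with $(t_i,y_i)$ the rescaled points,
\[
\psi_k(S):=\int\bar\nu(dx)\,g_{t_1}(y_1-x)\prod_{i=2}^kg_{t_i-t_{i-1}}(y_i-y_{i-1})\int_Ig_{T-t_k}(y-y_k)\,dy.
\]
This is the $k$-th chaos kernel of $\cZ_T(\bar\nu,I)$.

By \eqref{xi} and \eqref{kernel},
\[
\E B_S^2\le C_\delta\,\eps^k\varrho^{-k}\sum_\ell\pi(S,\ell)\prod_i\ell_ie^{\phi\ell_i}.
\]
Sum this over the separated sets that have some $|y_i|>R$, with $R$ large. The sum of $\pi(S,\ell)\prod_i\ell_ie^{\phi\ell_i}$ is at most the mean of $(\sum|\gamma|e^{\phi|\gamma|})^k$, where $\gamma$ runs over the first $N$ pieces, on the event that the deviation exceeds $R\varrho/2$. By the Cauchy--Schwarz inequality and Proposition \ref{llt}(iii), this mean is at most $CN^ke^{-cR}$. Since $\eps N/\varrho\asymp1$, these sets contribute at most $C_\delta e^{-cR}$.

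There remain $O(N_*^{3k/2})$ sets. By \eqref{kernel}, the sum of $\mu B_S$ over them differs by $o(1)$ in $L^2$ from
\begin{equation}\label{form}
\sum_S\psi_k(S)\prod_{x\in S}\frac{\zeta_x}\varrho.
\end{equation}
The variables $\zeta_x$ are i.i.d., centred and uniformly bounded. A rescaled rectangle of unit area contains $(1+o(1))N_*\varrho$ sites, and $N_*\varrho\cdot\varsigma^2/\varrho^2=1$. By Lindeberg's theorem, the sums of $\zeta_x/\varrho$ over rectangles converge jointly to white noise. On the region that remains, $\psi_k$ is bounded and uniformly continuous. Approximating it by step functions, we see that the sums \eqref{form} converge, jointly in $k$, to the multiple Wiener integrals of $\psi_k$ over this region. Let $R\to\infty$, then $\delta\to0$, and finally remove the cutoff on $k$. \hfill$\Box$

\subsection{Proof of Proposition \ref{she}}
(i) Let $I_k:=[k,k+1]$, and write $\cZ_T(I_k,I_{k'})$ when the initial measure is Lebesgue measure on $I_k$. Apply Jensen's inequality to the noise in the time interval $[0,1]$. Since $\bar\nu*g_1\le Ce^{-k^2/4}$ on $I_k$,
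\[
\E\cZ_{T+1}(\bar\nu,\mathbb R)^\theta\le C\sum_{k,k'}e^{-\theta k^2/4}\,\E\cZ_T(I_k,I_{k'})^\theta.
\]
By the invariances in (Z1), for $T\ge1$,
\[
\E\cZ_T(I_k,I_{k'})^\theta\le Ce^{-\theta(k-k')^2/(4T)}\,\E\cZ_T(I_0,I_0)^\theta.
\]
So the double sum is at most $C_\theta\sqrt T\,\E\cZ_T(I_0,I_0)^\theta$. By the Chapman--Kolmogorov equation,
\[
\cZ(-1,0;T+1,0)\ge\min_{x\in I_0}\cZ(-1,0;0,x)\cdot\cZ_T(I_0,I_0)\cdot\min_{y\in I_0}\cZ(T,y;T+1,0).
\]
The three factors are independent. The outer two are positive, and their laws do not depend on $T$. Hence $\E\cZ_T(I_0,I_0)^\theta\le C_\theta\E\cZ(0,0;T+2,0)^\theta$, and (Z3) gives the claim.

(ii) Call $(x,y)$ bad if $\cZ(0,x;T,y)<g_T(y-x)e^{-T(1/24+\delta/8)}$. By (Z1) and (Z2), the probability of this event does not depend on $(x,y)$ and tends to zero. By Markov's inequality, the bad pairs in $[0,1]\times I$ have $\bar\nu\otimes dy$-measure at most $\frac12$ with probability tending to one, uniformly in $\bar\nu$. On $[0,1]\times I$ we have $g_T(y-x)\ge cT^{-1/2}e^{-\delta^2T/2}$, and $\delta^2/2\le\delta/8$. The claim follows. \hfill$\Box$

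\end{document}
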